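\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G(1,4)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\MGM}{\mathcal M_4^{GM}}
\newcommand{\pinv}{\mathfrak p^{-1}}
\newcommand{\sExt}{\mathcal Ext}
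\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}

\numberwithin{equation}{section}

\title[Noether--Lefschetz divisors of Gushel--Mukai fourfolds]
{Explicit descriptions of all Noether--Lefschetz divisors of Gushel--Mukai fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14J35, 14J45, 14C05, 14M20}

\begin{document}

\begin{abstract}
We describe every Noether--Lefschetz divisor in the moduli space of Gushel--Mukai
fourfolds by an explicit family of smooth surfaces. We also prove that fourteen of
these divisors, including the first eleven, are unirational, and that only finitely
many can be described by smooth rational surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

An ordinary \emph{Gushel--Mukai fourfold}, or GM fourfold, is a smooth complex
quadratic section of a del Pezzo fivefold $Y=\GG\cap\PP^8$. Debarre, Iliev and Manivel
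\cite{DIM} showed that the GM fourfolds carrying an extra Hodge class form countably
many divisors $\pinv(\cD_d)$ in moduli, indexed by a discriminant $d$, just as for
cubic fourfolds. These divisors are defined by Hodge theory, and one would like to
recognize each of them by a surface that its members contain.

This was done for $d=10,12$ in \cite{DIM} and for $d=20$ in \cite{HS}. Following
Nuer's work on cubic fourfolds \cite{Nuer}, Staglian\`o \cite{Sta} then described the
first nine irreducible components, up to $\pinv(\cD'_{26})$, by computing one example
for each. He deduced that the first ten are uniruled. The tenth component and those
with $d>26$ were left without a description. To our knowledge, unirationality has been
established only for the four components with $d=10,12,20$; see \cite{Sta,ABS}.

Here we describe all the components. Our main result is Theorem~\ref{main}, summarized
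in Table~\ref{tab1}. For each component it constructs a smooth arithmetically
Cohen--Macaulay surface in $Y$, with invariants given by closed formulas and with
degree $O(d)$. This surface is a smooth point of the Hilbert scheme, and the fourfolds
containing its deformations are dense in the given component. The construction needs no
computer. Its input is a representation of $d-7$ or $d-10$ as a sum of three squares,
and it takes place on a single fourfold, a general hyperplane section of
\[
 \GG\cap\{p_{14}p_{23}+p_{20}p_{34}+p_{31}p_{40}+p_{42}p_{01}+p_{03}p_{12}=0\}.
\]
We then turn to the consequences drawn in \cite{Sta}. We prove that all the components
with $d\le 28$, $d=34$ or $d=44$ are unirational (Theorem~\ref{unirat}), and we find a
smooth rational surface for $d=28$. On the other hand, smooth rational surfaces, which
suffice in the range of \cite{Sta}, describe only finitely many components
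(Corollary~\ref{finite}).

Several ideas come from earlier work. Perry \cite{Per} proved the integral Hodge
conjecture for GM fourfolds by deforming simple objects of the K3 category of
\cite{KP} along Hodge loci. Together with Kleiman's smoothing of cycles \cite{Kle},
this yields smooth surfaces in special fourfolds, but it gives neither a construction
nor their invariants. Building simple bundles as extensions of small ones is the method
of \cite{CH}. Yang and Yu \cite{YY} found a cubic fourfold lying on all Hassett
divisors. Our finiteness statement is a uniform version of a theorem of Ciliberto and
Di Gennaro \cite{CD}, and its proof follows Ellingsrud and Peskine \cite{EP}.

Section~\ref{prelim} collects general facts and reduces the count of parameters to the
simplicity of a sheaf. Section~\ref{describ} contains the construction and the main
theorem. Section~\ref{rational} deals with unirationality and rational surfaces.

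\section{Preliminaries}\label{prelim}

We write $\GG$ for the Grassmannian of lines in $\PP(V)$, where $V=\CC^5$, $\cU$ for
its tautological subbundle of rank $2$, and $H$ for the hyperplane class. A hyperplane
section $Y$ is smooth exactly when its equation $\ell\in\bigwedge^2V^\vee$ has rank $4$,
and all such $Y$ are projectively equivalent. Throughout, $X\subset Y$ is a GM
fourfold, so that $H^4=10$ and $K_X=-2H$. The twists of $\cO_X$ and $\cU$ have no
intermediate cohomology on $X$, and $H^0(X,\cU^\vee)=V^\vee$. We put
$H^i_*(\cF)=\bigoplus_kH^i(\cF(k))$, and we abbreviate ``arithmetically
Cohen--Macaulay'' to ACM.

\subsection{The Noether--Lefschetz locus}
We refer to \cite{DIM,DK3} and \cite[Section~1]{Sta} for this subsection and the next.
The moduli space $\MGM$ has dimension $24$. The ordinary fourfolds are parameterized by
an open subset of $|\cO_Y(2)|=\PP^{39}$. The period map $\mathfrak p:\MGM\to\cD$ has a
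$20$-dimensional target, and the local period map on this open subset is a submersion
\cite[Section~4]{DIM}. The Noether--Lefschetz locus is the union of the divisors
$\pinv(\cD_d)$ with $d\ge10$ and $d\equiv0,2,4\pmod 8$. Such a divisor is irreducible
if $4\mid d$. Otherwise it has two components, $\pinv(\cD_d')$ and $\pinv(\cD_d'')$,
which are birational by a remark of Debarre and Kuznetsov \cite[Remark~2.4]{Sta}.

\subsection{Discriminants}\label{discr}
The restrictions of $\sigma_{1,1}$ and $\sigma_2-\sigma_{1,1}$ are orthogonal classes
of square $2$ which span a primitive sublattice of $H^4(X,\ZZ)$. Let $v$ be the
projection of $H^4(X,\mathbb Q)$ onto their orthogonal complement. If $S,S'\subset X$
are surfaces of classes $a\sigma_{3,1}+b\sigma_{2,2}$ and
$a'\sigma_{3,1}+b'\sigma_{2,2}$ in $\GG$, then
\begin{equation}\label{vv}
 v(S)\cdot v(S')=S\cdot S'-\tfrac12\bigl(bb'+(a-b)(a'-b')\bigr).
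\end{equation}
If $S$ is smooth, of degree $\delta=a+b$ and sectional genus $g$, then
\begin{equation}\label{self}
 (S)^2_X=\delta+b+4g-4-12\chi(\cO_S)+2K_S^2 .
\end{equation}
We call $S$ \emph{primitive} if $v(S)$ is nonzero and indivisible in
$v(H^4(X,\ZZ))$. In this case $[X]\in\pinv(\cD_d)$ with $d=4\,v(S)^2$. If
$d\equiv2\pmod 8$, the component is $\pinv(\cD'_d)$ when $a+b$ is even and
$\pinv(\cD''_d)$ when $b$ is even. So a primitive surface has an \emph{associated
component} of the Noether--Lefschetz locus.

\subsection{The K3 category}
By \cite[Propositions~2.3 and~2.6]{KP}, the bundles $\cO,\cU^\vee,\cO(1),\cU^\vee(1)$
form an exceptional collection on $X$, whose right orthogonal $\mathcal A$ has Serre
functor $[2]$. Mutating the last bundle to the far left, we get the same statement for
the collection $\cU,\cO,\cU^\vee,\cO(1)$ and its right orthogonal $\mathcal A'$.
Explicitly,
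\begin{align*}
 \cE\in\mathcal A&\iff \cE,\ \cE\otimes\cU,\ \cE(-1),\ \cE\otimes\cU(-1)
   \text{ have no cohomology},\\
 \cE\in\mathcal A'&\iff \cE\otimes\cU^\vee,\ \cE,\ \cE\otimes\cU,\ \cE(-1)
   \text{ have no cohomology}.
\end{align*}
If two sheaves both lie in $\mathcal A$, or both in $\mathcal A'$, then
\begin{equation}\label{serre}
 \Ext^i(\cE,\cE')\simeq\Ext^{2-i}(\cE',\cE)^\vee .
\end{equation}

\subsection{Count of parameters}
As in \cite{Sta}, we say that an irreducible component $\mathcal S$ of $\Hilb_Y$
\emph{describes} a divisor of $\MGM$ if that divisor is the closure of the family of
GM fourfolds containing a general member of $\mathcal S$.

\begin{proposition}\label{count}
Let $S\subset X$ be a smooth primitive ACM surface with
$\Ext^2(\cI_{S/X},\cI_{S/X})\simeq\CC$. Then $h^1(N_{S/Y})=0$, and the unique component
of $\Hilb_Y$ through $[S]$ describes the component of the Noether--Lefschetz locus
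associated with $S$.
\end{proposition}

\begin{proof}
The nonzero sheaves $\sExt^i(\cI_{S/X},\cI_{S/X})$ are $\cO_X$ and $N_{S/X}$, for
$i=0,1$. Hence $h^1(N_{S/X})=1$. Consider the sequence
\[
 0\to N_{S/X}\to N_{S/Y}\to\cO_S(2)\to0 .
\]
If the map $H^0(\cO_S(2))\to H^1(N_{S/X})$ were zero, then $S$ would follow every
first-order deformation of $X$ in $Y$. Its class would then remain of Hodge type to
first order in all directions \cite{Blo}. This is impossible, because $v(S)\ne0$ and
the local period map is a submersion. So the map is surjective. Since
$H^1(\cO_S(2))=0$, we obtain
\[
 h^1(N_{S/Y})=0,\qquad h^0(N_{S/Y})=h^0(N_{S/X})+h^0(\cO_S(2))-1 .
\]
As $H^1(\cI_{S/Y}(2))=0$, the number $h^0(\cI_{S/Y}(2))=40-h^0(\cO_S(2))$ is constant
near $[S]$. Thus the pairs $S'\subset X'$, with $S'$ near $S$ and $X'$ smooth, form an
irreducible variety of dimension $38+h^0(N_{S/X})$. Its fiber over $X$ has dimension at
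most $h^0(N_{S/X})$ at $S$, so its image in $\PP^{39}$ has dimension at least $38$.
Primitivity and the associated component are constant in a connected family. The image
in $\MGM$ therefore lies in that component, and is dense in it.
\end{proof}

\subsection{Cubic scrolls and planes}\label{blocks}
Let $L\subset\PP(V)$ be a line with $[L]\notin Y$. The lines meeting $L$ form a linear
section of $\GG$, which is a cone with vertex $[L]$. It cuts on $Y$ a Segre threefold
$R_L\simeq L\times\PP^2$, on which
\begin{equation}\label{UR}
 0\to\cO(-1,0)\to\cU|_{R_L}\to\cO(0,-1)\to0 .
\end{equation}
By a \emph{scroll} we mean any hyperplane section $\Sigma$ of some $R_L$, possibly
reducible. It is a reduced ACM surface of class $2\sigma_{3,1}+\sigma_{2,2}$. A GM
fourfold contains no threefold of degree $3$. So if $\Sigma\subset X$, then
$X\cap R_L=\Sigma+\Sigma'$ for a \emph{residual} scroll $\Sigma'$, and
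$v(\Sigma')=-v(\Sigma)$.

Now suppose that $X$ contains a plane $P$ which is the scheme of lines of $Y$ through a
point $[e]\in\PP(V)$. Its class is $\sigma_{3,1}$, and
$\cU|_P=\cO_P\oplus\cO_P(-1)$. We set
\[
 \cK=\ker\bigl(\cU\to\cO_P(-1)\bigr).
\]
We call \emph{blocks} the sheaf $\cK$ and the ideal sheaves $\cI_\Sigma\subset\cO_X$ of
the scrolls $\Sigma\subset X$ which do not contain $P$.

\begin{lemma}\label{lemblocks}
Let $\cB$ be a block.
\begin{enumerate}[\rm(1)]
\item We have $\cB\in\mathcal A'$ and $H^1_*(\cB)=H^2_*(\cB)=0$, and $\cB(1)$ is
globally generated.
\item We have $\sExt^i(\cB,\cO)=0$ for $i\ge2$, and $\Ext^2(\cB,\cO)=0$. The space
$\Ext^1(\cB,\cO)$ generates the sheaf $\sExt^1(\cB,\cO)$. Its dimension is $2$ for
$\cI_\Sigma$ and $1$ for $\cK$.
\item The sheaf $\cB$ is simple, and there are no nonzero maps between different
blocks. For $\Sigma_1\ne\Sigma_2$ we have
\[
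 \dim\Ext^1(\cI_{\Sigma_1},\cI_{\Sigma_2})=1-v(\Sigma_1)\cdot v(\Sigma_2),\qquad
 \dim\Ext^1(\cK,\cI_\Sigma)=\tfrac12-v(P)\cdot v(\Sigma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{UR} and the K\"unneth formula, $\cO_\Sigma(-1)$ and $\cU|_\Sigma$ have no
cohomology, while restriction to $\Sigma$ is bijective on the cohomology of $\cO$ and
of $\cU^\vee$. Hence $\cI_\Sigma\in\mathcal A'$. The other assertions on $\cI_\Sigma$
hold because $\Sigma$ is ACM and is a linear section of $X$.

Both $\cU$ and $\cO_P(-1)$ are right orthogonal to $\cO,\cU^\vee,\cO(1)$, and the map
$\Ext^\bullet(\cU,\cU)\to\Ext^\bullet(\cU,\cO_P(-1))=\CC$ is bijective. Hence
$\cK\in\mathcal A'$. The maps $H^0(\cU(k))\to H^0(\cO_P(k-1))$ are onto, which gives
the vanishings. Finally, $\cK(1)$ is the kernel of the evaluation $\cU^\vee\to\cO_P$
at $e$, and it is generated by the linear forms vanishing at $e$.

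(2) The nonzero sheaves $\sExt^i(\cB,\cO)$ occur for $i=0,1$. For $\cI_\Sigma$ they are
$\cO$ and $\omega_\Sigma(2)=\cO_\Sigma(1,0)$. For $\cK$ they are $\cU^\vee$ and
$\omega_P(3)=\cO_P$. All four are globally generated and have no higher cohomology.

(3) The double duals $\cO$ and $\cU$ of the blocks are simple, and $H^0(\cU)=0$. This
settles all maps except those from $\cK$ to $\cI_\Sigma$. Such a map is a section of
$\cU^\vee$ vanishing on $\Sigma\setminus P$, hence on $\Sigma$, so it is zero by (1).
By \eqref{serre}, we then have $\dim\Ext^1=-\chi$ for different blocks. Serre duality
on $X$ gives
\begin{align*}
 \chi(\cI_{\Sigma_1},\cI_{\Sigma_2})&=\Sigma_1\cdot\Sigma_2-\chi(\cO_{\Sigma_1}(-2))
   =\Sigma_1\cdot\Sigma_2-2,\\
 \chi(\cK,\cI_\Sigma)&=P\cdot\Sigma-\chi(\cO_P(-3))=P\cdot\Sigma-1,
\end{align*}
and we conclude by \eqref{vv}.
\end{proof}

\section{Descriptions of all the Noether--Lefschetz divisors}\label{describ}

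\subsection{A special fourfold}
Let $e_i$, $i\in\ZZ/5$, be a basis of $V$, and let $p_{ij}$ be the Pl\"ucker
coordinates. Put $\mu_i=p_{i+1,i-1}\,p_{i+2,i-2}$, that is,
\[
 \mu_0=p_{14}p_{23},\quad \mu_1=p_{20}p_{34},\quad \mu_2=p_{31}p_{40},\quad
 \mu_3=p_{42}p_{01},\quad \mu_4=p_{03}p_{12}.
\]
Let $Y$ be a general hyperplane section of $\GG$. In particular, $Y$ contains none of
the points $[e_i\wedge e_j]$. We define
\[
 X_0=Y\cap\{\mu_0+\mu_1+\mu_2+\mu_3+\mu_4=0\}.
\]

\begin{lemma}
The fourfold $X_0$ is smooth.
\end{lemma}

\begin{proof}
It suffices to show that the divisor $\sum\mu_i=0$ of $\GG$ has finitely many singular
points. The diagonal torus permutes transitively the divisors $\sum\lambda_i\mu_i=0$
with all $\lambda_i\neq0$, so we may take the $\lambda_i$ general. By Bertini's theorem
and a dimension count, it is enough to stratify the base locus so that the
differentials $d\mu_i$ have rank at least $k$ along each stratum of dimension $k$.

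Represent a base point by vectors $c_0,\dots,c_4\in\CC^2$ with $p_{ij}=\det(c_i,c_j)$.
The linear system is invariant under the affine group of $\ZZ/5$, which is doubly
transitive on the indices.
\begin{itemize}
\item Suppose that no $c_i$ is zero. At least five of the $p_{ij}$ vanish, so four of
the vectors are proportional, say $c_1,\dots,c_4$. This stratum has dimension $3$. The
forms $d\mu_1,\dots,d\mu_4$ are nonzero multiples of $dp_{34},dp_{31},dp_{42},dp_{12}$,
which have rank $3$.
\item Suppose that only $c_0$ is zero, so that $p_{14}p_{23}=0$. If no three of the
other vectors are proportional, then $p_{34}p_{31}p_{42}p_{12}\ne0$, and
$d\mu_1,\dots,d\mu_4$ span the two coordinates of $dc_0$. The form $d\mu_0$ raises the
rank to $3$, except on the surface $p_{14}=p_{23}=0$. If three of the vectors are
proportional, the stratum is a surface. There $d\mu_0$ is nonzero and does not involve
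$dc_0$, while some other $d\mu_i$ is a nonzero form in $dc_0$.
\item Suppose that only $c_0$ and $c_1$ are zero. We are in a plane, and
$d\mu_0=p_{23}\,dp_{14}$, $d\mu_1=p_{34}\,dp_{20}$. These forms are independent outside
two lines, and they do not both vanish.
\end{itemize}
Only finitely many points have three vanishing vectors.
\end{proof}

The fourfold $X_0$ contains the five disjoint planes $P_j$ formed by the lines of $Y$
through $[e_j]$. On the lines contained in the hyperplane
$\langle e_j:j\ne i\rangle$, its equation reduces to $\mu_i=0$. These lines therefore
cut on $X_0$ two smooth quadric surfaces
\[
 Q_i^+=\{p_{i+2,i-2}=0\},\qquad Q_i^-=\{p_{i+1,i-1}=0\},
\]
each of class $\sigma_{3,1}+\sigma_{2,2}$. The lines of $Q_i^+$ meet
$\langle e_{i+1},e_{i-1}\rangle$, and those of $Q_i^-$ meet
$\langle e_{i+2},e_{i-2}\rangle$. Put $w_j=v(P_j)$ and $u_i=v(Q_i^-)=-v(Q_i^+)$.

All these surfaces have self-intersection $3$ by \eqref{self}. The plane $P_i$ is
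disjoint from $Q_i^\pm$. Each of $P_{i\pm1}\cap Q_i^-$ and $P_{i\pm2}\cap Q_i^+$ is one
reduced point. The quadrics $Q_0^-$ and $Q_3^-$ are disjoint, since they could meet
only at $[e_1\wedge e_2]$. Thus \eqref{vv} gives
\begin{equation}\label{gram0}
\begin{gathered}
 w_j^2=u_i^2=\tfrac52,\qquad w_i\cdot w_j=-\tfrac12\ \ (i\ne j),\qquad
 u_0\cdot u_3=-\tfrac12,\\
 u_i\cdot w_i=0,\qquad u_i\cdot w_{i\pm1}=1,\qquad u_i\cdot w_{i\pm2}=-1 .
\end{gathered}
\end{equation}
The surfaces $P_4\cup Q_0^+$, $P_1\cup Q_0^+$, $P_2\cup Q_0^-$ and $P_2\cup Q_3^+$ are
scrolls: each is the sum of a divisor of type $(1,0)$ and one of type $(0,1)$ in $R_L$,
where $L$ is $\langle e_1,e_4\rangle$, $\langle e_1,e_4\rangle$,
$\langle e_2,e_3\rangle$, $\langle e_2,e_4\rangle$ respectively. With their residuals
they give eight scrolls, whose images under $v$ are $\pm y,\pm z_1,\pm z_2,\pm z_3$,
where
\[
 y=w_4-u_0,\qquad z_1=w_1-u_0,\qquad z_2=w_2+u_0,\qquad z_3=u_3-w_2 .
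\]
None of them contains $P=P_0$, because $[e_0]\notin L$. Writing $w=w_0$, we get from
\eqref{gram0} the intersection matrix
\begin{equation}\label{gram}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|rrrrr}
 &z_1&z_2&z_3&y&w\\ \hline
 z_1&3&-1&-1&0&-\frac12\\
 z_2&-1&3&-1&-1&-\frac12\\
 z_3&-1&-1&3&1&-\frac12\\
 y&0&-1&1&3&-\frac12\\
 w&-\frac12&-\frac12&-\frac12&-\frac12&\frac52
\end{array}
\end{equation}

\subsection{Sums of three squares}
Fix $d\ge10$ with $d\equiv0,2,4\pmod 8$, and set
\[
 (\epsilon,\nu_0,d_0)=
 \begin{cases}(0,y,10)&\text{if }d\equiv0\pmod4,\\
 (1,w,7)&\text{if }d\equiv2\pmod 8.\end{cases}
\]
Fix also an integer $r\ge2\sqrt d$, with $r\equiv d/4\pmod2$ if $\epsilon=0$.

\begin{lemma}\label{squares}
There are integers $k_1,k_2,k_3$ and $m\ge\max(1,|k_1|,|k_2|,|k_3|)$ such that
\[
 r=2m+1-\epsilon+|k_1|+|k_2|+|k_3|,
\]
and such that $\nu=\nu_0+\sum k_iz_i$ satisfies $4\nu^2=d$ and is indivisible in
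$v(H^4(X_0,\ZZ))$.
\end{lemma}

\begin{proof}
For $\{i,j,l\}=\{1,2,3\}$, put $f_i=z_j+z_l$. This is an integral class, being the sum
of two scrolls minus $\sigma_2$. By \eqref{gram}, the $f_i$ are orthogonal of square
$4$. Let $x=(\nu\cdot f_i)_i$ and $x^0=(\nu_0\cdot f_i)_i$. Then $x^0=(0,1,-1)$ if
$\epsilon=0$, and $x^0=(-1,-1,-1)$ if $\epsilon=1$. The part of $\nu$ orthogonal to the
$f_i$ does not depend on the $k_i$, so
\begin{equation}\label{three}
 4\nu^2=d_0+x_1^2+x_2^2+x_3^2 .
\end{equation}
The vector $t=x-x^0$ has coordinates $t_i=2(k_j+k_l-k_i)$, and $k_i=(t_j+t_l)/4$. So
$t$ runs over all triples of even integers which are congruent modulo $4$, and
$t_i/2\equiv\sum k_j\pmod2$.

By the three squares theorem, we can write $d-d_0=x_1^2+x_2^2+x_3^2$. If $\epsilon=1$,
the $x_i$ are odd. We choose their signs so that $t_i\equiv2r\pmod4$ for all $i$. If
$\epsilon=0$, exactly one $x_i$ is even, and we take it to be $x_1$. We choose the
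signs of $x_2,x_3$ so that $t_1\equiv t_2\equiv t_3\pmod4$. In this case
$d/4=\nu^2\equiv1+\sum k_i\pmod2$ by \eqref{gram}. In both cases
$m=\frac12(r-1+\epsilon-\sum|k_i|)$ is an integer.

We have $|k_i|\le\frac{\sqrt2}4\|t\|$ and $\sum|k_i|\le\frac{\sqrt3}2\|t\|$, while
$\|t\|\le\sqrt{d-d_0}+\|x^0\|$. Therefore
\[
 1-\epsilon+2\max|k_i|+\sum|k_i|\ \le\ 1-\epsilon+\tfrac85\|t\|\ \le\
 \tfrac85\sqrt{d-d_0}+\tfrac65\sqrt{d_0}\ \le\ 2\sqrt d,
\]
where the last step is the Cauchy--Schwarz inequality. So $m\ge\max|k_i|$. If all the
$k_i$ vanish, then $m\geq1$ because $r>6$.

Finally, suppose that $\nu=p\nu'$ with $p$ prime and $\nu'\in v(H^4(X_0,\ZZ))$. The
numbers $4\nu'^2$ and $\nu'\cdot f_i$ are integers. Then \eqref{three} gives
$p^2\mid d_0$, which is false.
\end{proof}

\subsection{Construction of a simple sheaf}
Among the eight scrolls above, let $\cI$ and $\cI'$ be the ideal sheaves of those with
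classes $y$ and $-y$. For each $i$ with $k_i\ne0$, let $\cI_i$ be the ideal sheaf of
the one with class $\operatorname{sign}(k_i)z_i$, and let $M_i=\CC^{|k_i|}$. Let $J$ be
the set of these indices for which $k_iz_i\cdot y>0$, and $J'$ the set of the others.
Lemma~\ref{lemblocks} and \eqref{gram} give
\begin{gather*}
 \dim\Ext^1(\cI',\cI)=4,\qquad \Ext^1(\cK,\cI)\ne0,\\
 \Ext^1(\cI',\cI_i)\ne0\ \ (i\in J),\qquad \Ext^1(\cI_i,\cI)\ne0\ \ (i\in J').
\end{gather*}
Let $M'\subseteq M\subset\CC[s]$ be the spaces of polynomials of degree less than $m$
and less than $m+1-\epsilon$. Put
\[
 \cE_1=(M\otimes\cI)\oplus\bigoplus_{i\in J}(M_i\otimes\cI_i),\qquad
 \cE_2=(M'\otimes\cI')\oplus\bigoplus_{i\in J'}(M_i\otimes\cI_i)\oplus\cK^{\oplus\epsilon}.
\]
We define an extension
\begin{equation}\label{defE}
 0\to\cE_1\to\cE\to\cE_2\to0
\end{equation}
by the class $\xi\in\Ext^1(\cE_2,\cE_1)$ which is the sum of the following terms:
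\begin{itemize}
\item three independent elements of $\Ext^1(\cI',\cI)$, tensored with three maps
$M'\to M$: the inclusion, the derivative, and multiplication by $s$ modulo
$s^{m+1-\epsilon}$;
\item for $i\in J$, a nonzero element of $\Ext^1(\cI',\cI_i)$ tensored with a
surjection $M'\to M_i$;
\item for $i\in J'$, a nonzero element of $\Ext^1(\cI_i,\cI)$ tensored with an
injection $M_i\to M$;
\item if $\epsilon=1$, a nonzero element of $M\otimes\Ext^1(\cK,\cI)$.
\end{itemize}
The surjections and injections exist because $m\ge|k_i|$. The sheaf $\cE$ is built from
$r$ ideal sheaves of scrolls and $\epsilon$ copies of $\cK$.

\begin{lemma}\label{simple}
The sheaf $\cE$ is simple, and $\Ext^2(\cE,\cE)\simeq\CC$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemblocks}(3), $\Hom(\cE_1,\cE_2)=\Hom(\cE_2,\cE_1)=0$. So an
endomorphism of $\cE$ preserves $\cE_1$, and it is determined by the induced maps
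$\varphi_1,\varphi_2$ on $\cE_1,\cE_2$, which satisfy $\varphi_1\xi=\xi\varphi_2$. By
the same lemma, these maps are given by endomorphisms of $M$, $M'$, the $M_i$, and
$\CC^\epsilon$.

The endomorphisms $\varphi$ of $M$ and $\varphi'$ of $M'$ intertwine the three maps
$M'\to M$. The inclusion shows that $\varphi$ extends $\varphi'$. The derivative shows
that $\varphi(1)$ is a constant $c$. Multiplication by $s$ then gives
$\varphi(s^j)=cs^j$ by induction on $j$. The other terms of $\xi$ force the remaining
endomorphisms to equal $c$ as well. Thus $\cE$ is simple. Since $\cE\in\mathcal A'$,
the last assertion follows from \eqref{serre}.
\end{proof}

\subsection{Construction of the surfaces}
Apply Lemma~\ref{lemblocks}(2) to \eqref{defE}. Since $\Ext^2(\cE_2,\cO)=0$, we find
that $\Ext^1(\cE,\cO)$ generates $\sExt^1(\cE,\cO)$. Its dimension is at most
$2r+\epsilon$. A spanning set of $2r+\epsilon$ elements defines an extension
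\begin{equation}\label{defF}
 0\to\cO^{\oplus(2r+\epsilon)}\to\cF\to\cE\to0
\end{equation}
with $\sExt^i(\cF,\cO)=0$ for $i>0$. So $\cF$ is a vector bundle. Put
\[
 n=3r+2\epsilon .
\]
Then $\cF(1)$ has rank $n+\epsilon$ and determinant $\cO(n)$. By
Lemma~\ref{lemblocks}(1) it is globally generated, and $H^1_*(\cF)=H^2_*(\cF)=0$. We
let $S\subset X_0$ be the locus where $n+\epsilon-1$ general sections of $\cF(1)$ are
dependent. We can now state the main result.

\begin{theorem}\label{main}
Let $\mathcal N$ be any irreducible component of the Noether--Lefschetz locus in
$\MGM$, and let $d$ be its discriminant. Take $\epsilon$ as in Table~\ref{tab1}, take
any integer $r\ge2\sqrt d$ of the parity shown there, and put $n=3r+2\epsilon$. Then
$S$ is a smooth irreducible ACM surface of degree $5n^2-4n+3\epsilon$. Its class and
sectional genus are
\begin{gather*}
 \bigl(3n(n-1)+2r+3\epsilon\bigr)\sigma_{3,1}+\bigl(2n(n-1)+r+2\epsilon\bigr)\sigma_{2,2},\\
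 g=1+\tfrac56\,n(n-1)(4n-5)+r(3n-4)+5\epsilon(n-1).
\end{gather*}
It satisfies $h^1(N_{S/Y})=0$ and $h^0(\cI_{S/Y}(2))=1$. The unique irreducible
component of $\Hilb_Y$ through $[S]$ describes $\mathcal N$.
\end{theorem}

\begin{proof}
By Kleiman's Bertini theorem \cite{Kle}, $S$ is smooth of codimension $2$, because its
singular locus has expected codimension $6$. We have $[S]=c_2(\cF(1))$ and
\begin{equation}\label{defS}
 0\to\cO(-1)^{\oplus(n+\epsilon-1)}\to\cF\to\cI_{S/X_0}(n-1)\to0 .
\end{equation}
Hence $H^1_*(\cI_{S/X_0})=H^2_*(\cI_{S/X_0})=0$, so $S$ is connected and ACM. Since
$n>3$, we also get $H^0(\cI_{S/X_0}(2))=0$, that is, $h^0(\cI_{S/Y}(2))=1$.

Let $\Sigma_1,\dots,\Sigma_r$ be the scrolls occurring in $\cE$, with repetitions. From
$c_1(\cK)=-H$ and $c_2(\cK)=\sigma_{1,1}+[P]$ we obtain
\[
 [S]=\tbinom n2H^2+[\Sigma_1]+\dots+[\Sigma_r]+\epsilon\bigl(\sigma_{1,1}+[P]\bigr)
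 \quad\text{in }H^4(X_0,\ZZ).
\]
The classes $H^2$ and $\sigma_{1,1}$ on $X_0$ push forward to
$6\sigma_{3,1}+4\sigma_{2,2}$ and $2\sigma_{3,1}+2\sigma_{2,2}$. This gives the class
and the degree of $S$. It also shows that $v(S)=\nu$. By Lemma~\ref{squares}, $S$ is
primitive of discriminant $d$. If $\epsilon=1$, then $b\equiv r$ and $a+b\equiv r+1$
modulo $2$. So in all cases the associated component is $\mathcal N$.

In the Grothendieck group of $X_0$, the sequences \eqref{defE}--\eqref{defS} give
\[
 \cO_S=\cO-n\,\cO(1-n)+(n-1)\,\cO(-n)+\sum_j\cO_{\Sigma_j}(1-n)
 +\epsilon\,\bigl(\cO+\cO(-1)-\cK\bigr)(1-n).
\]
The Hilbert polynomials of $\cO$, $\cO_{\Sigma_j}$ and $\cO+\cO(-1)-\cK$ are
\[
 \tfrac1{12}\bigl(5(k+1)^4+7(k+1)^2\bigr),\qquad \tfrac12(k+1)(3k+2),\qquad
 1+\tfrac52k(k+1).
\]
This determines the Hilbert polynomial of $S$. Its linear term gives
\[
 H\cdot K_S=\tfrac{20}3n(n-1)(n-2)+r(6n-11)+\epsilon(10n-15),
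\]
and the value of $g$ follows by adjunction.

By Serre duality, $\Ext^i(\cF,\cO(k))=0$ for $i=2,3$ and all $k$. Moreover $H^1_*$ and
$H^2_*$ vanish for both $\cE$ and $\cI_{S/X_0}$. So \eqref{defS} and \eqref{defF} give
\begin{align*}
 \Ext^2(\cI_{S/X_0},\cI_{S/X_0})&\simeq\Ext^2(\cF,\cI_{S/X_0}(n-1))
 \simeq\Ext^2(\cF,\cF)\\
 &\simeq\Ext^2(\cF,\cE)\simeq\Ext^2(\cE,\cE).
\end{align*}
The last space is one-dimensional by Lemma~\ref{simple}, and Proposition~\ref{count}
applies.
\end{proof}

\begin{corollary}
The fourfold $X_0$ lies on every component of the Noether--Lefschetz locus. The
intersection of all the components has codimension at most $5$ in $\MGM$.
\end{corollary}

\begin{proof}
The intersection contains the deformations of $X_0$ on which the five classes in
\eqref{gram} remain of Hodge type. Each class imposes one condition.
\end{proof}

\begin{example}
For $\pinv(\cD''_{26})$ we write $26-7=(-1)^2+3^2+3^2$, which gives
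$\nu=w+2z_1+z_2+z_3$. For $\pinv(\cD_{32})$ we write $32-10=2^2+3^2+(-3)^2$, which
gives $\nu=y+z_3$.
\end{example}

\begin{remark}
The Hilbert polynomial of $S$ depends only on $r$ and $\epsilon$. The discriminant is
recorded by $K_S^2$, through \eqref{vv} and \eqref{self}. Thus the components of a
single Hilbert scheme describe all the divisors in one row of Table~\ref{tab1} with
$d\le r^2/4$.
\end{remark}

\section{Unirationality and rational surfaces}\label{rational}

\subsection{Unirational families of rational surfaces}
For a surface $S\subset Y$ we write $E=\cU^\vee|_S$, so that $c_1(E)=H$ and $c_2(E)=b$.
If $S$ is smooth, a general section in $V^\vee$ vanishes on a reduced set $Z$ of $b$
points, and
\begin{equation}\label{EZ}
 0\to\cO_S\to E\to\cI_Z(H)\to0 .
\end{equation}

\begin{lemma}\label{tower}
Let $S\subset Y$ be a smooth linearly normal rational surface, other than $\PP^2$, with
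$h^1(\cO_S(1))=h^1(E)=h^0(E(K_S))=0$. Then $[S]$ lies on a unique component of
$\Hilb_Y$, which is unirational. If this component describes a divisor, that divisor is
unirational.
\end{lemma}

\begin{proof}
The surface $S$ is an iterated blow-up of a Hirzebruch surface $\mathbb F_e$. Let $B$
parameterize the iterated blow-ups, at the same number of points, of the ruled surfaces
given by the extensions of $\cO_{\PP^1}(e)$ by $\cO_{\PP^1}$. This is a smooth rational
variety. The family over $B$ contains all small deformations of $S$, and $H$ extends
to it. Now choose in turn:
\begin{itemize}
\item a member $S'$ of this family, and an ordered set $Z$ of $b$ points on it such
that $\cI_Z(K_{S'}+H)$ has only first cohomology;
\item a class in $\Ext^1(\cI_Z(H),\cO_{S'})=H^1(\cI_Z(K_{S'}+H))^\vee$ which defines a
vector bundle $E'$, where $E'$ and $\cO_{S'}(H)$ have no higher cohomology;
\item a linear map $V^\vee\to H^0(E')$ which embeds $S'$ in $\GG$, and for which
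$\bigwedge^2V^\vee\to H^0(\cO_{S'}(H))$ is onto;
\item a form of rank $4$ in the kernel of this surjection;
\item an element of $\mathrm{GL}(V)$ carrying that form to the equation $\ell$ of $Y$.
\end{itemize}
The first choice ranges over a rational variety, and each of the next three over an
open subset of a vector bundle. The last ranges over a Zariski locally trivial bundle
whose fiber is a connected linear group. So all the choices form an irreducible
rational variety, which maps to $\Hilb_Y$. The hypotheses on $S$ are open, and
\eqref{EZ} gives $h^0(\cI_Z(K_S+H))=h^0(E(K_S))$. Hence the image contains a
neighborhood of $[S]$. Finally, the pairs $S'\subset X'$ generically form a projective
bundle over the component.
\end{proof}

\begin{proposition}\label{old}
The divisors $\pinv(\cD_{16})$, $\pinv(\cD''_{18})$ and $\pinv(\cD_{24})$ are
unirational.
\end{proposition}

\begin{proof}
By \cite[Section~2 and Table~1, rows 11, 15, 19]{Sta}, these divisors are described by
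the deformations of smooth rational surfaces $S\subset X$ with $g=3$, $b=4$ and
$(\delta,K_S^2)=(10,2),(9,2),(10,3)$ respectively. The sheaves $\cI_{S/Y}(2)$ are
globally generated, and $h^0(\cI_{S/Y}(2))=16$ when $\delta=9$. We check the hypotheses
of Lemma~\ref{tower}.

Since $\delta>2g-2$, we have $h^1(\cO_S(1))=0$ and $h^0(\cO_S(1))=\delta-1$. If
$\delta=9$ and $S$ is not linearly normal, then $S$ lies on two hyperplanes of $\PP^8$,
and $h^0(\cI_{S/Y}(2))\ge17$, a contradiction. If $\delta=10$, let $D$ be the
exceptional divisor of the blow-up of $X$ along $S$. By \eqref{self} we have
$(S)^2_X=10+2K_S^2$. So $H^3D=0$, $H^2D^2=-10$, $HD^3=-14$ and $D^4=K_S^2-6$, whence
\[
 (2H-D)^3(H-D)=K_S^2-8<0 .
\]
As $2H-D$ is nef, $S$ lies on no hyperplane. Thus $S$ is linearly normal in all three
cases.

The scheme $Z$ is a linear section of $S$, so it lies on a smooth hyperplane section
$C$. The divisor $H-Z$ on $C$ has degree at least $5$ and is nonspecial. Hence
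$h^1(\cI_Z(H))=0$, and \eqref{EZ} gives $h^1(E)=0$ and $h^0(E)=\delta-4$.

Suppose that there is a nonzero map $\cO(-K_S)\to E$. Since
$h^0(-K_S)\ge K_S^2+1\ge3$, we get a $3$-dimensional subspace $W\subset H^0(E)$ on
which all wedge products vanish. The space $V^\vee$ injects into $H^0(E)$, because $S$
spans more than a $\PP^5$. The kernel of $\bigwedge^2V^\vee\to H^0(\cO_S(1))$ has
dimension $11-\delta$. If $\delta=9$, then $W\subset V^\vee$, and this kernel contains
the $3$-dimensional space $\bigwedge^2W$. If $\delta=10$, then $\dim(W\cap V^\vee)\ge2$,
and the kernel $\CC\ell$ contains a form of rank $2$. Both are impossible.
\end{proof}

\subsection{A rational surface for discriminant 28}
Let $p_0,\dots,p_5$ be general points of $\PP^3$, and let $T$ be a general cubic
surface through them. Let $S$ be the blow-up of $T$ at $p_0$, embedded in $\PP^8$ by
the system $|H|$ of quadrics through $p_0$. It has $\delta=11$, $g=4$ and $K_S^2=2$,
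and $K_S+H$ is the class of a plane section of $T$. Since $\delta\ge2g+2$, the surface
is ACM and cut out by quadrics.

No four points of $Z=\{p_1,\dots,p_5\}$ are coplanar, so the Cayley--Bacharach
condition for $|K_S+H|$ holds. Hence there is a vector bundle $E$ as in \eqref{EZ}. The
space $W=H^0(\cI_Z(H))$ of quadrics through the six points has dimension $4$ and
generates $\cI_Z(H)$. So $E$ is globally generated, with $h^0(E)=5$ and no higher
cohomology.

\begin{proposition}\label{d28}
The bundle $E$ embeds $S$ in a del Pezzo fivefold $Y$, with class
$6\sigma_{3,1}+5\sigma_{2,2}$. The component of $\Hilb_Y$ through $[S]$ describes
$\pinv(\cD_{28})$, and this divisor is unirational.
\end{proposition}

\begin{proof}
We first show that $\bigwedge^2H^0(E)\to H^0(\cO_S(H))$ is onto, and that its kernel is
spanned by a form of rank $4$. The products with the section vanishing on $Z$ map
isomorphically onto $W$. So it suffices to prove the same two statements for the
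induced map
\[
 \lambda:\textstyle\bigwedge^2W\to H^0(\cO_Z(H))=\CC^5,\qquad
 q\wedge q'\mapsto\bigl((dq\wedge dq')|_{\tau_i}\bigr)_i,
\]
where $\tau_i$ is the tangent space of $T$ at $p_i$.

Differentiation identifies $T_{p_i}\PP^3$ with the hyperplane
$\Pi_i=q_i^\perp\subset W^\vee$. Here $q_i\in W$ is the cone with vertex $p_i$ over the
twisted cubic through the six points. These cones lie on a smooth conic in $\PP(W)$, so
any three are independent. The components of $\lambda$ are the Pl\"ucker vectors of the
$2$-planes $\tau_i\subset\Pi_i$.

Fix a symplectic form $\omega$ on $W^\vee$, and write $\Pi_i=\theta_i^{\perp_\omega}$.
The isotropic $2$-planes in $\Pi_i$ form a line $\Lambda_i$ on a smooth quadric
threefold in $\PP^4$. A hyperplane containing all five lines would be a skew form
$\omega(\varphi\,\cdot,\cdot)$, with $\varphi$ not scalar and every $\theta_i$ an
eigenvector. But such a $\varphi$ has at most two eigenspaces, each of dimension $2$,
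while any three of the $\theta_i$ are independent. So the five lines span $\PP^4$. Any
three of them span at least a $\PP^3$, since the quadric contains no plane. By Rado's
theorem on independent transversals, we can choose five independent points, one on each
$\Lambda_i$. For this choice of planes, $\lambda$ is onto with kernel $\CC\omega$. The
two statements therefore hold for general planes $\tau_i\subset\Pi_i$.

We check that general planes occur as the tangent planes of $T$. No cubic surface is
singular at five general points. So the $14$-dimensional space of cubics through
$p_0,\dots,p_5$ embeds as a hyperplane in $\bigoplus_{i=1}^5T^\vee_{p_i}\PP^3$. This
hyperplane surjects onto each summand, so its equation involves at least two summands.
Five general covectors can thus be rescaled by nonzero constants so as to lie in it.

We conclude that $E$ realizes $S\subset\PP^8$ inside a smooth $Y$, with $b=5$ and
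$a=6$. Since $\cI_{S/Y}(2)$ is globally generated and $2\dim S<\dim Y$, a general
quadratic section $X\supset S$ is smooth. Formulas \eqref{self} and \eqref{vv} give
$(S)_X^2=20$ and $4v(S)^2=28$. The surface is primitive, because $7$ is not a
discriminant.

Restriction from $X$ to $S$ is bijective on the cohomology of $\cO$, $\cO(1)$ and
$\cU^\vee$. By \eqref{EZ}, the bundle $E(K_S)$ has $h^0=h^2=\chi=0$. So it has no
cohomology, and neither has $\cU|_S=E^\vee$. These facts say that
$\cI_{S/X}(1)\in\mathcal A$. An ideal sheaf is simple, so
$\Ext^2(\cI_{S/X},\cI_{S/X})\simeq\CC$ by \eqref{serre}. Now Proposition~\ref{count}
and Lemma~\ref{tower} apply.
\end{proof}

\subsection{Parameterizations by hyper-K\"ahler fourfolds}
We recall some facts from \cite{DK1,DK2,DK3,DM}. The variety $\cD$ is also the period
space of hyper-K\"ahler fourfolds of $K3^{[2]}$ type with a polarization of square $2$,
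and such a polarized fourfold is determined by its period. A GM fourfold determines an
EPW sextic in $\PP^5$. Away from periods in $\cD_{10}$, the double cover of this sextic
is a polarized fourfold of that kind, with the same period. The fiber of $\mathfrak p$
is an open subset of the projectively dual sextic, modulo its automorphisms.

\begin{lemma}\label{hk}
Let $d>10$, and let $\mathcal X\to B$ be a smooth projective family of fourfolds of
$K3^{[2]}$ type over an irreducible base, with $19$ moduli. Suppose that the very
general fiber has transcendental lattice of rank $21$ and discriminant $d$, and carries
a monodromy invariant ample class of square $2$. If $\mathcal X$ is unirational, so is
every component of $\pinv(\cD_d)$.
\end{lemma}

\begin{proof}
The periods of the polarized fibers are dense in a component of $\cD_d$. A general
point of that component is the period of a GM fourfold, so a general fiber is a double
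EPW sextic. Send a general point of $\mathcal X$ to its image on the sextic, then to
the tangent hyperplane there, and then to the corresponding GM fourfold. This
assignment has constructible graph, so it is a rational map. Each general fiber
dominates a fiber of $\mathfrak p$. Hence $\mathcal X$ dominates a component of
$\pinv(\cD_d)$. If there is a second component, it is birational to the first.
\end{proof}

\begin{theorem}\label{unirat}
Every irreducible component of $\pinv(\cD_d)$ is unirational for $d\le28$, $d=34$ and
$d=44$.
\end{theorem}

\begin{proof}
The cases $d=10,12,20$ are known \cite[Corollary~2.3]{Sta}. The cases $d=16,18,24,28$
follow from Propositions~\ref{old} and~\ref{d28}. For the others we use Lemma~\ref{hk}.

\emph{The cases $d=26,44$.} By \cite{Nuer}, a general cubic fourfold of discriminant
$d$ contains a smooth surface $S\subset\PP^5$ of degree $10$, such that $\cI_S$,
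$\cI_S(1)$, $\cI_S(2)$ have no cohomology and $h^0(\cI_S(3))=10$. For $d=26$, it is the
plane blown up at twelve general points. For $d=44$, it is a general Fano model of an
Enriques surface. Both kinds form unirational families in $\Hilb_{\PP^5}$. For the
second kind, this follows from Verra's parameterization of these surfaces together with
a hyperplane section \cite{Ver}.

Let $B$ be the variety of pairs formed by $S$ and a smooth cubic containing it, and let
$\mathcal X\to B$ be the family of varieties of lines of the cubics. The sheaf $\cI_S$
is $3$-regular and $S$ lies on no quadric, so the ten cubics have linear syzygies. For
a line $L$ disjoint from $S$, the kernel of $\cO_L^{\oplus10}\to\cO_L(3)$ is therefore
a quotient of copies of $\cO_L(-1)$, and it has no $H^1$. So $L$ imposes four
conditions on the cubics through $S$. A general line on a smooth cubic misses $S$.
Hence $\mathcal X$ is birational to a $\PP^5$-bundle over the variety of pairs $(S,L)$,
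and it is unirational.

By \cite{BD}, a very general fiber has transcendental lattice of discriminant $d$. Its
Picard lattice is monodromy invariant, since it comes from the classes of $S$ and of a
linear section. It has a basis $\gamma,\tau$, with $\gamma$ the Pl\"ucker class, such
that
\[
 (x\gamma+y\tau)^2=\tfrac23\bigl(z^2-\tfrac d2y^2\bigr),\qquad z=3x+y .
\]
The walls of the ample cone in the positive cone are orthogonal to classes of square
$-2$ or $-10$; see \cite[Theorem~5.1]{DM}. For $d=44$, reduction modulo $11$ shows that
there are no such classes. So $2\gamma-\tau$ is ample, and it has square $2$. For
$d=26$, reduction modulo $13$ excludes $-10$. A class of square $-2$ satisfies
$z^2=13y^2-3$, hence $|y|\ge2$ and $4|z|>13|y|$. Its products with $\gamma$ and
$\gamma+\tau$ are $2z$ and $\frac23(4z-13y)$, which have the same sign. So
$\gamma+\tau$ is ample, and it has square $2$.

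\emph{The case $d=34$.} Let $\Omega$ be the variety of planes on a smooth
$7$-dimensional quadric. By \cite{Muk}, a general polarized K3 surface $(T,h)$ of
degree $34$ is the zero locus of five sections of a homogeneous bundle of rank $2$ on
$\Omega$. Let $B$ be the open set of $5$-tuples defining smooth surfaces, and let
$\mathcal X\to B$ be the family of Hilbert squares. The class $h-4\eta$, where $2\eta$
is the exceptional divisor, has square $2$. It is ample on a very general fiber by
\cite{BCNS}, because $4^2-17=-1$ and $x^2-68y^2=5$ has no integer solution.

The variety $\mathcal X$ is dominated by the irreducible variety of points of $B$
together with two points of their zero locus. The group $\mathrm{Spin}(9)$ has finitely
many orbits on $\Omega\times\Omega$. So a dense open subset of this variety lies over a
single orbit, and is open in a homogeneous vector bundle on that orbit. It is therefore
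unirational.
\end{proof}

\begin{remark}
The cases $d=16,18,24$ and $d=26,44$ rely on the examples computed in \cite{Sta} and
\cite{Nuer} respectively. We have not been able to treat $d=32,36,40,42$. Some bound on
$d$ is necessary, since the components of $\cD_d$ are of general type for large $d$
\cite{Pet}.
\end{remark}

\subsection{Surfaces not of general type}
Finally, we show that the surfaces in Theorem~\ref{main} cannot be replaced by smooth
rational ones. For a fixed fourfold, the next statement is contained in \cite{CD}. We
need a bound independent of the fourfold.

\begin{proposition}\label{bound}
The smooth irreducible surfaces not of general type contained in GM fourfolds have
bounded degree.
\end{proposition}

\begin{proof}
Let $S\subset X$ be such a surface, of large degree $\delta$. All implied constants
below are absolute. The classification of surfaces gives $K_S^2\le9$ and
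$K_S^2\le6\chi(\cO_S)+3$. The Hodge--Riemann relations give $(S)_X^2\ge\delta^2/10$.
Since $b\le\delta$ and $g\le\delta^2$, formula \eqref{self} yields
\begin{equation}\label{ineq}
 g\ge\delta^2/40-O(\delta),\qquad \chi(\cO_S)\le O(\delta^2).
\end{equation}
Let $C$ be a general hyperplane section of $S$. A curve of large degree lying on no
surface of degree less than $21$ has genus at most $\delta^2/42+O(\delta)$ \cite{CCD}.
So $C$ lies on an integral surface of degree $s\le20$. Since $\delta$ is large, the
lifting theorem of \cite{CC} shows that $S$ lies on an integral threefold $T$ of degree
$s$. By B\'ezout's theorem $T\subset X$, so $T\in|\cO_X(s/10)|$ with $s=10$ or $20$.

We claim that
\begin{equation}\label{genus}
 g\ge\delta^2/(2s)-O(\delta).
\end{equation}
For $s=20$ this is \eqref{ineq}. Let $s=10$. For degree reasons $S$ is not contained in
the singular locus of $T$, so the equation of $T$ gives a nonzero map
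$N=N_{S/X}(2)\to\cO_S(3)$. The bundle $N$ is globally generated, because
$T_X(2)=\Omega^3_X(4)$ is. The zeros of a general section of $N$ lie on the divisor of
its image in $\cO_S(3)$. They also lie on the divisor of its wedge product with a
second general section, and these two divisors have no common component. So
$c_2(N)\le3H\cdot c_1(N)$. This reads $(S)^2_X\le2g+O(\delta)$, and proves
\eqref{genus}.

Let $\Gamma$ be a general hyperplane section of $C$, and let $m_0$ be the largest
integer with $m_0s<\delta$. By B\'ezout's theorem, the Hilbert functions of
$S,C,\Gamma$ agree up to degree $m_0$ with those of $T$ and its linear sections. Thus
\[
 h_S(m_0)=\frac{\delta^3}{6s^2}+O(\delta^2),\qquad
 h_C(m_0)=\frac{\delta^2}{2s}+O(\delta),\qquad h_\Gamma(m_0)=\delta+O(1).
\]
The function $h_\Gamma$ increases strictly until it reaches $\delta$, so
$h_\Gamma(m)=\delta$ for some $m\ge m_0$ with $m=m_0+O(1)$. Let $\cI_C$ be the ideal
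sheaf of $C$ in its hyperplane. For $j\ge m$, it follows that $H^1(\cO_C(j))=0$ and
that $h^1(\cI_C(j))$ is nonincreasing. By \eqref{genus},
\[
 h^1(\cI_C(m))=m\delta+1-g-h_C(m)\le O(\delta).
\]
Moreover $h^1(\cI_C(j))=0$ for $j\ge\delta$ \cite{GLP}. Therefore
\[
 h^1(\cO_S(m))\le\sum_{j>m}h^1(\cI_C(j))\le O(\delta^2).
\]
Riemann--Roch and \eqref{genus} now give
\[
 \chi(\cO_S)=\chi(\cO_S(m))+\frac m2\,(2g-2-\delta-m\delta)
 \ge\frac{\delta^3}{6s^2}-O(\delta^2),
\]
which contradicts \eqref{ineq}.
\end{proof}

Smooth surfaces of bounded degree lie on finitely many components of $\Hilb_Y$. We
obtain the following.

\begin{corollary}\label{finite}
Only finitely many components of the Noether--Lefschetz locus are described by families
of smooth surfaces not of general type, and in particular by families of smooth
rational surfaces.
\end{corollary}

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.35}
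\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Image in $\cD$ & $\epsilon$ & $r\ge2\sqrt d$ & $x_1^2+x_2^2+x_3^2$ & $v(S)$ & $\deg S$\\
\hline\hline
$\cD_d$, \ $d\equiv0\ (8)$ & $0$ & even & $d-10$ & $y+\sum k_iz_i$ & $45r^2-12r$\\ \hline
$\cD_d$, \ $d\equiv4\ (8)$ & $0$ & odd & $d-10$ & $y+\sum k_iz_i$ & $45r^2-12r$\\ \hline
$\cD'_d$, \ $d\equiv2\ (8)$ & $1$ & odd & $d-7$ & $w+\sum k_iz_i$ & $45r^2+48r+15$\\ \hline
$\cD''_d$, \ $d\equiv2\ (8)$ & $1$ & even & $d-7$ & $w+\sum k_iz_i$ & $45r^2+48r+15$\\ \hline
\end{tabular}
\medskip
\caption{The smooth surfaces $S\subset X_0$ of Theorem~\ref{main}, for all the
components of the Noether--Lefschetz locus.}
\label{tab1}
\end{table}

\end{document}
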